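\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\QSV}{\mathrm{QSV}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\title[Equations of the quasisymmetric variety]{One cubic, Lyndon generators and Coxeter analogues for the quasisymmetric variety}
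\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\QSV_n$ be the set of permutations that come from noncrossing partitions, regarded as points of affine $n$-space.
N.~Bergeron and L.~Gagnon proved that an infinite family of polynomials $P_\alpha$ generates the vanishing ideal $\II(\QSV_n)$, and that its top-degree ideal is the quasisymmetric ideal $\langle\QSym_n^+\rangle$.
We sharpen both statements.
For the first, $n+1$ of the $P_\alpha$ suffice: the cubic $P_{(1,2)}$ is nonnegative on $S_n$ and vanishes exactly on $\QSV_n$.
For the second, the Lyndon compositions of size at most $n$ suffice, no smaller family does, and we compute every graded Betti number.

We also extend both statements to other point sets.
The cubic inequality holds for every weakly increasing choice of coordinates, and every degree truncation of $R_n/\langle\QSym_n^+\rangle$ arises from such a choice.
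Finally, we give explicit generators for the vanishing ideal of the noncrossing partitions of any finite Coxeter group, and more generally of its elements of genus at most $g$.
\end{abstract}

\maketitle

\section{Introduction}

The coinvariant ring of the symmetric group is a degeneration of the ring of functions on a finite set.
For a polynomial $f$ in the ring $R_n$ of polynomials in $x_1,\ldots,x_n$, write $\hh(f)$ for its homogeneous component of highest degree, and for an ideal $I$ put $\gr(I)=\langle\hh(f)\mid f\in I\rangle$.
If $\sigma\in S_n$ is identified with the point $(\sigma_1,\ldots,\sigma_n)$, then the vanishing ideal of $S_n$ satisfies $\gr(\II(S_n))=\langle\Sym_n^+\rangle$.
This picture persists for orbits with repeated coordinates, by work of Garsia and Procesi~\cite{GP}, and for regular orbits of all finite reflection groups.

Aval, F.~Bergeron and N.~Bergeron~\cite{ABB} replaced symmetric polynomials by quasisymmetric ones and found that $R_n/\langle\QSym_n^+\rangle$ has Catalan dimension.
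The finite set behind this quotient was discovered by Bergeron and Gagnon~\cite{BG}.
It is the set $\QSV_n\subseteq S_n$ of permutations whose cycles are the blocks of a noncrossing partition, each read in decreasing order.
They attach to each composition $\alpha$ a polynomial $P_\alpha$ whose top component is the monomial quasisymmetric polynomial $M_\alpha$.
Their main theorem has two parts:
\begin{enumerate}[itemsep=1ex,label=(\roman*)]
\item $\II(\QSV_n)$ is generated by the $P_\alpha$, as $\alpha$ runs over all nonempty compositions with at most $n$ parts, and
\item $\gr(\II(\QSV_n))$ is generated by their top components, so it equals $\langle\QSym_n^+\rangle$.
\end{enumerate}

This theorem has since been given a geometric meaning.
Building on the quasisymmetric divided differences of Nadeau, Spink and Tewari~\cite{NST}, the papers~\cite{BGNSTa,BGNSTb} replace the coordinates $1,\ldots,n$ by parameters and obtain the equivariant cohomology of a quasisymmetric flag variety.
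Analogous varieties for other Weyl groups and Coxeter elements appear in~\cite{BGST}; in type $A$ their cohomology is a permuted form of the quasisymmetric coinvariant ring.
The results of~\cite{BG} on excedance classes and Temperley--Lieb bases are generalized in~\cite{HPS}.

Here we return to the equations themselves.
We ask how many of them (i) and (ii) really require, and what becomes of the two statements when coordinates repeat or when $S_n$ is replaced by another reflection group.
For $t\in\RR^n$, let $\QSV(t)$ be the set of points $(t_{\sigma_1},\ldots,t_{\sigma_n})$ with $\sigma\in\QSV_n$.
Section~\ref{sec:P} defines polynomials $P_\alpha(x;t)$ that reduce to those of~\cite{BG} at $t=(1,\ldots,n)$.
Our first result replaces all the non-symmetric equations in (i) by a single inequality of degree three.

\begin{introthm}{\ref{thm:cubic}}
Let $t_1\le\cdots\le t_n$ and let $x$ be a rearrangement of $t$.
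Then $P_{(1,2)}(x;t)\ge0$, with equality if and only if $x\in\QSV(t)$.
In particular,
\[
\II(\QSV_n)=\langle P_{(1)},P_{(2)},\ldots,P_{(n)},\,P_{(1,2)}\rangle .
\]
\end{introthm}

For $n\ge3$, neither the degree three nor the largest degree $n$ can be lowered (Proposition~\ref{prop:optimal}).
In Section~\ref{sec:trunc} we extend (ii) to a family of points with repeated coordinates.
Write $\mm=\langle x_1,\ldots,x_n\rangle$.
Statement (ii) is the case $d=n-1$ of the following.

\begin{introthm}{\ref{thm:trunc}}
Let $0\le d<n$.
If $t_1,\ldots,t_{d+1}$ are distinct and $t_{d+1}=\cdots=t_n$, then
\[
\gr\big(\II(\QSV(t))\big)=\langle\QSym_n^+\rangle+\mm^{d+1}.
\]
\end{introthm}

In contrast with (i), statement (ii) needs exponentially many polynomials.
Section~\ref{sec:syz} finds the exact number, which is asymptotic to $2^{n+1}/n$.

\begin{introthm}{\ref{thm:lyndon}}
The top components of the $P_\alpha$, for $\alpha$ a Lyndon composition of size at most $n$, form a minimal generating set of $\gr(\II(\QSV_n))$.
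\end{introthm}

Theorem~\ref{thm:betti} goes on to give all graded Betti numbers of all the ideals in Theorem~\ref{thm:trunc}.

Finally, let $W$ be a finite Coxeter group of rank $r$, with Coxeter element $c$, reflection length $\ell_T$, and basic invariants $f_1,\ldots,f_r$ of degrees $d_1\le\cdots\le d_r$.
The \emph{genus} of $w\in W$ is $\frac12(\ell_T(w)+\ell_T(w^{-1}c)-r)$, so the noncrossing partitions of $W$ are the elements of genus zero.
In Section~\ref{sec:cox} we define a skew-symmetric $r\times r$ matrix $\Pi$ of polynomials, which in type $A$ takes the same values on the orbit as the $P_{(a,b)}$.
It gives a version of (i) in every type and every genus.

\begin{introthm}{\ref{thm:cox}}
Let $t$ be a regular vector.
The vanishing ideal of the points $w^{-1}t$, for $w$ of genus at most $g$, is generated by the $f_a-f_a(t)$ and the Pfaffians of the principal submatrices of $\Pi$ of size $2g+2$.
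If $W$ is irreducible, $2g+2\le r$, and $t$ is generic, then the first of these Pfaffians suffices.
\end{introthm}

Statement (ii) has no such extension with an ideal independent of $t$: this already fails in type $B_2$ (Proposition~\ref{prop:B2}).
We do not determine the top-degree ideals for other groups, or for patterns of repeated coordinates beyond Theorem~\ref{thm:trunc}.

\section{Preliminaries}

This section collects what we need about noncrossing partitions (Section~\ref{sec:ncp}), vanishing ideals (Section~\ref{sec:ideals}) and the quasisymmetric ideal (Section~\ref{sec:qsym}).
We take $R_n=\RR[x_1,\ldots,x_n]$.
For rational points, our statements about ideals hold equally over $\QQ$, since they are unaffected by extending the field.

\subsection{Noncrossing partitions}
\label{sec:ncp}

A set partition $\lambda$ of $[n]=\{1,\ldots,n\}$ is \emph{noncrossing} if there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another.
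An \emph{arc} of $\lambda$ is a pair $i<j$ of consecutive elements of a block.
The sets $\lambda^+$ and $\lambda^-$ of left and right endpoints of arcs determine $\lambda$~\cite[Section~2.1]{BG}.
The permutation $Q_\lambda$ sends the right endpoint of each arc to its left endpoint, and the minimum of each block to its maximum.
The set of all $Q_\lambda$ is $\QSV_n$.
For example, $\QSV_3$ contains every element of $S_3$ except $231$.

For $t\in\RR^n$ and $\sigma\in S_n$, put $t_\sigma=(t_{\sigma_1},\ldots,t_{\sigma_n})$, so that $\QSV(t)=\{t_\sigma\mid\sigma\in\QSV_n\}$.
Let $t^{(i)}\in\RR^{n-1}$ be $t$ with its $i$th entry deleted.
For $y\in\RR^{n-1}$ define
\begin{align*}
\iota_i^-(y)&=(y_1,\ldots,y_{i-1},t_i,y_i,\ldots,y_{n-1}) &&(1\le i\le n),\\
\iota_i^+(y)&=(y_1,\ldots,y_i,t_i,y_{i+1},\ldots,y_{n-1}) &&(1\le i<n).
\end{align*}
These substitutions are the equivariant Bergeron--Sottile maps of~\cite{BGNSTa}.

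\begin{lem}
\label{lem:insert}
For $n\ge2$, the set $\QSV(t)$ is the union of the sets $\iota_i^\pm\big(\QSV(t^{(i)})\big)$.
\end{lem}
\begin{proof}
Consider a noncrossing partition of $[n]\setminus\{i\}$, with corresponding point $y\in\QSV(t^{(i)})$.
Adding $\{i\}$ as a new block gives a noncrossing partition of $[n]$ with point $\iota_i^-(y)$.
Adding $i$ to the block of $i+1$ gives one with point $\iota_i^+(y)$.
Every noncrossing partition of $[n]$ has a block that is an interval, so it arises in one of these two ways.
\end{proof}

\subsection{Vanishing ideals}
\label{sec:ideals}

We use three standard facts about a finite set $X\subseteq\RR^n$.
\begin{enumerate}[itemsep=0.5ex,label=(V\arabic*)]
\item Both $\II(X)$ and $\gr(\II(X))$ have codimension $|X|$ in $R_n$.
\item The ideal $\II(X)+\langle g_1,\ldots,g_k\rangle$ is the vanishing ideal of the common zeros of the $g_i$ in $X$.
\item If $g_i\in\II(X)$ and the $\hh(g_i)$ generate $\gr(\II(X))$, then every $g\in\II(X)$ is a sum $\sum a_ig_i$ with $\deg(a_ig_i)\le\deg(g)$.
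\end{enumerate}
All three follow from the fact that $R_n/\II(X)$ is the ring of functions on $X$, filtered by degree.

\subsection{The quasisymmetric ideal}
\label{sec:qsym}

Let $Z_1,Z_2,\ldots$ be noncommuting variables that commute with $R_n$.
For a composition $\alpha=(\alpha_1,\ldots,\alpha_k)$, write $|\alpha|=\sum\alpha_s$ and $Z_\alpha=Z_{\alpha_1}\cdots Z_{\alpha_k}$.
With
\[
F(u)=1+\sum_{a\ge1}u^aZ_a,
\]
the polynomials $M_\alpha=\sum_{i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}$ have the familiar generating series
\begin{equation}
\label{eq:M}
F(x_1)F(x_2)\cdots F(x_n)=\sum_\alpha M_\alpha Z_\alpha .
\end{equation}
Let $J_n=\langle\QSym_n^+\rangle$ be the ideal generated by the $M_\alpha$ with $\alpha$ nonempty.
Put $A_n=R_n/J_n$, and let $A_{n,e}$ be its part of degree $e$.
A \emph{Dyck monomial} is a monomial $x_1^{c_1}\cdots x_n^{c_n}$ with $c_1+\cdots+c_i<i$ for all $i$.

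\begin{thm}[\cite{ABB}]
\label{thm:ABB}
The Dyck monomials form a basis of $A_n$.
Thus $A_{n,e}=0$ for $e\ge n$, and
\[
\dim A_{n,e}=\binom{n+e-1}{e}-\binom{n+e-1}{e-1}\qquad\text{for $0\le e\le n$}.
\]
\end{thm}

For $1\le i<n$, the quasisymmetric divided difference $\TT_i\colon R_n\to R_{n-1}$ of~\cite{NST} is
\[
\TT_if=\frac{f(x_1,\ldots,x_i,0,x_{i+1},\ldots,x_{n-1})-f(x_1,\ldots,x_{i-1},0,x_i,\ldots,x_{n-1})}{x_i}.
\]
Part (2) of the next lemma belongs to the theory of~\cite{NST}.
We derive both parts from Theorem~\ref{thm:ABB}.

\begin{lem}
\label{lem:tools}
The following hold.
\begin{enumerate}
\item For $1\le e<n$, multiplication by any $x_i$ is injective from $A_{n,e-1}$ to $A_{n,e}$.
\item If $f\in R_n$ is homogeneous of positive degree and $\TT_if\in J_{n-1}$ for all $i<n$, then $f\in J_n$.
\end{enumerate}
\end{lem}
\begin{proof}
In these degrees multiplication by $x_n$ sends Dyck monomials to Dyck monomials, which proves (1) for $i=n$.
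Modulo $J_n$ the product~\eqref{eq:M} equals $1$, and therefore so does its conjugate $F(x_2)\cdots F(x_n)F(x_1)$.
Hence $J_n$ is stable under cyclic shifts of the variables, and (1) follows for all $i$.

For (2), note that $\TT_i(M_\alpha g)=M_\alpha(x_1,\ldots,x_{n-1})\,\TT_ig$, so $\TT_iJ_n\subseteq J_{n-1}$.
We may therefore assume that $f$ is a combination of Dyck monomials.
Suppose that $f\ne0$, and let $x_{i+1}$ be the first variable that occurs in $f$.
Then $i\ge1$.
The operator $\TT_i$ kills the monomials of $f$ with $c_{i+1}=0$ and sends each of the others to
\[
-x_i^{c_{i+1}-1}x_{i+1}^{c_{i+2}}\cdots x_{n-1}^{c_n}.
\]
Up to sign these are distinct Dyck monomials, so $\TT_if\notin J_{n-1}$, a contradiction.
\end{proof}

\section{The vanishing polynomials}
\label{sec:P}

In this section we write the polynomials $P_\alpha$ as the coefficients of one product, and record how they behave under two local moves.
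Define $P_\alpha(x;t)$ by
\begin{equation}
\label{eq:P}
F(x_1)F(t_1)^{-1}F(x_2)F(t_2)^{-1}\cdots F(x_n)F(t_n)^{-1}=\sum_\alpha P_\alpha(x;t)Z_\alpha .
\end{equation}
Since $F(x_i)F(t_i)^{-1}=1+(F(x_i)-F(t_i))F(t_i)^{-1}$, the coefficient of $Z_{a_1}\cdots Z_{a_k}$ in this factor is
\[
(x_i^{a_1}-t_i^{a_1})\prod_{s=2}^k\big(-t_i^{a_s}\big).
\]
Multiplying out at $t=(1,\ldots,n)$ gives the polynomials $P_\alpha$ of~\cite[Section~6.1]{BG}, with the signs as in the example expanded there.
If $\alpha$ has at most $n$ parts, then $\hh(P_\alpha)=M_\alpha$.
The first cases are
\begin{align}
P_{(a)}&=\sum_i(x_i^a-t_i^a),\notag\\
P_{(a,b)}&=\sum_{i<j}(x_i^a-t_i^a)(x_j^b-t_j^b)-\sum_i(x_i^a-t_i^a)\,t_i^b.\label{eq:Pab}
\end{align}

\begin{lem}
\label{lem:moves}
Let $t\in\RR^n$ and let $\alpha$ be nonempty.
\begin{enumerate}
\item We have $P_\alpha(\iota_i^\pm(y);t)=P_\alpha(y;t^{(i)})$, and $P_\alpha(x;t)$ vanishes on $\QSV(t)$.
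\item If $x'$ is obtained from $x$ by exchanging $x_i$ and $x_{i+1}$, then
\[
P_{(1,2)}(x;t)=P_{(1,2)}(x';t)+(x_i-t_i)(t_i-x_{i+1})(x_i-x_{i+1}).
\]
\end{enumerate}
\end{lem}
\begin{proof}
If $x_i=t_i$ or $x_{i+1}=t_i$, then the factor $F(t_i)^{-1}$ in~\eqref{eq:P} cancels against one of its neighbors.
This is the identity in (1).
The vanishing is clear for $n=1$ and follows in general from Lemma~\ref{lem:insert} by induction.

The exchange in (2) affects only the factor $F(x_i)F(t_i)^{-1}F(x_{i+1})$.
The coefficient of $Z_a$ in this factor is $x_i^a-t_i^a+x_{i+1}^a$, which does not change.
The coefficient of $Z_1Z_2$ is $(x_i-t_i)(x_{i+1}^2-t_i^2)$.
So $P_{(1,2)}(x;t)-P_{(1,2)}(x';t)$ equals
\[
(x_i-t_i)(x_{i+1}^2-t_i^2)-(x_{i+1}-t_i)(x_i^2-t_i^2),
\]
which factors as claimed.
\end{proof}

\begin{rem}
Quasisymmetric functions of an alphabet with alternating signs, together with their cancellation property, were studied by Aval, F\'eray, Novelli and Thibon~\cite{AFNT}.
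In the language of~\cite{BGNSTa}, part (1) shows that $P_\alpha$ is equivariantly quasisymmetric.
At $t=(1,\ldots,n)$ it recovers the vanishing theorem of~\cite{BG}.
\end{rem}

\section{The cubic inequality}
\label{sec:cubic}

In this section we show that one cubic selects $\QSV(t)$ from the set $S_nt$ of all rearrangements of $t$.
Section~\ref{sec:optimal} examines how far the result is best possible.

\begin{thm}
\label{thm:cubic}
Let $t_1\le\cdots\le t_n$ and let $x\in S_nt$.
Then $P_{(1,2)}(x;t)\ge0$, with equality if and only if $x\in\QSV(t)$.
Consequently
\[
\II(\QSV(t))=\II(S_nt)+\langle P_{(1,2)}\rangle,
\]
and if $t_1<\cdots<t_n$ this ideal is $\langle P_{(1)},\ldots,P_{(n)},P_{(1,2)}\rangle$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:moves}(1), the cubic vanishes on $\QSV(t)$.
We prove that it is nonnegative on $S_nt$ and has no other zeros there.
The argument is an induction on $n$ and, for fixed $n$ and $t$, on the number of pairs $i<j$ with $x_i>x_j$.
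The case $n=1$ is trivial.

Suppose first that $x_i=t_i$ or $x_{i+1}=t_i$ for some $i$.
Then $x=\iota_i^\pm(y)$, where $y$ is a rearrangement of the weakly increasing vector $t^{(i)}$.
By Lemma~\ref{lem:moves}(1) and induction,
\[
P_{(1,2)}(x;t)=P_{(1,2)}(y;t^{(i)})\ge0.
\]
If equality holds, then $y\in\QSV(t^{(i)})$, and so $x\in\QSV(t)$ by Lemma~\ref{lem:insert}.

Now suppose that there is no such $i$.
As $t_1$ and $t_n$ are the least and greatest entries of $t$, we have $x_1>t_1$ and $x_n<t_n$.
So there is an $i$ with $x_i>t_i$ and $x_{i+1}<t_{i+1}$.
Every entry of $t$ that is less than $t_{i+1}$ is at most $t_i$.
Since $x_{i+1}\ne t_i$, it follows that
\[
x_i>t_i>x_{i+1}.
\]
Exchanging $x_i$ and $x_{i+1}$ gives a point $x'$ with fewer inversions.
By Lemma~\ref{lem:moves}(2) and induction, $P_{(1,2)}(x;t)>P_{(1,2)}(x';t)\ge0$.
This completes the induction.

The description of $\II(\QSV(t))$ now follows from (V2).
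If the $t_i$ are distinct, then $P_{(1)},\ldots,P_{(n)}$ generate $\II(S_nt)$, because they vanish on its $n!$ points and their top components generate an ideal of codimension $n!$.
\end{proof}

The proof writes each value of the cubic as a sum of positive terms.
For example, take $t=1234$ and $x=3412$.
Exchanging the middle entries contributes $(4-2)(2-1)(4-1)=6$ and leaves $3142$.
Cancelling the entry $1$ leaves the rearrangement $342$ of $234$.
One more exchange contributes $2$ and reaches a point of $\QSV(2,3,4)$.
Thus $P_{(1,2)}(3412)=8$.

\subsection{Optimality}
\label{sec:optimal}

The first part of the next result uses Theorem~\ref{thm:lyndon}, whose proof does not depend on this section.

\begin{prop}
\label{prop:optimal}
Let $n\ge3$.
\begin{enumerate}
\item Every polynomial of degree at most two that vanishes on $\QSV_n$ vanishes on $S_n$.
Every cubic that vanishes on $\QSV_n$ agrees on $S_n$ with a scalar multiple of $P_{(1,2)}$.
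\item A family of polynomials $P_\alpha$ that generates $\II(\QSV_n)$ involves compositions of at least $n$ different sizes.
\end{enumerate}
\end{prop}
\begin{proof}
The Lyndon compositions of size at most three are $(1)$, $(2)$, $(3)$ and $(1,2)$, and $P_{(1)},P_{(2)},P_{(3)}$ vanish on $S_n$.
So (1) follows from Theorem~\ref{thm:lyndon} and (V3).

For (2), let $t=(1,\ldots,n)$.
The gradients at $x=t$ of any generators of $\II(\QSV_n)$ span $\RR^n$.
By~\eqref{eq:P}, the value of $\partial P_\alpha/\partial x_i$ at $x=t$ is the coefficient of $Z_\alpha$ in $F'(t_i)F(t_i)^{-1}$, namely $\pm\alpha_1t_i^{|\alpha|-1}$, with a sign independent of $i$.
Hence compositions of equal size give parallel gradients.
\end{proof}

\begin{rem}
Two limits of Theorem~\ref{thm:cubic} should be noted.
\begin{enumerate}
\item The least number of $P_\alpha$ that generate $\II(\QSV_n)$ is $n$ or $n+1$.
We have not ruled out the value $n$.
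\item The hypothesis on the order of the $t_i$ cannot be dropped.
For $t=(1,2,-1,-2)$, the cubic vanishes at $t_{3412}=-t$, although $3412\notin\QSV_4$.
Theorem~\ref{thm:cox} supplies equations for such $t$.
\end{enumerate}
\end{rem}

\section{Repeated coordinates}
\label{sec:trunc}

In this section we realize each truncation of the graded ring $A_n$ by a set $\QSV(t)$.

\begin{thm}
\label{thm:trunc}
Let $0\le d<n$.
If $t_1,\ldots,t_{d+1}$ are distinct and $t_{d+1}=\cdots=t_n$, then
\[
\gr\big(\II(\QSV(t))\big)=J_n+\mm^{d+1}.
\]
In particular, the Dyck monomials of degree at most $d$ are a basis of the functions on $\QSV(t)$.
\end{thm}

For example, the cubic $P_{(1,2)}$ vanishes at nine of the twelve rearrangements of $(1,2,3,3)$.
The graded ring of these nine points has Hilbert series $1+3q+5q^2$.

Translations do not change top components.
For the rest of the section we therefore assume that $t=(t_1,\ldots,t_d,0,\ldots,0)$, with $d<n$ and with $t_1,\ldots,t_d$ distinct and nonzero.
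We say that such a vector has \emph{type $d$}.
The proof of the theorem follows two lemmas.

\begin{lem}
\label{lem:count}
The size of $\QSV(t)$ is at most the number of Dyck monomials of degree at most $d$.
\end{lem}
\begin{proof}
Let $\sigma=Q_\lambda$.
The point $t_\sigma$ is determined by the positions $\sigma^{-1}(a)$ for $a\le d$.
If an arc starts at $a$, then $\sigma^{-1}(a)$ is its right endpoint.
Otherwise $a$ is the maximum of its block and $\sigma^{-1}(a)$ is the minimum.
In both cases $\sigma^{-1}(a)$ is unchanged when we delete the arcs whose left endpoint exceeds $d$.
So every point of $\QSV(t)$ comes from some $\lambda$ with $\lambda^+\subseteq[d]$.

For such a $\lambda$, write $\lambda^+=\{a_1<\cdots<a_k\}$ and $\lambda^-=\{b_1<\cdots<b_k\}$, and put $a_0=0$.
Then $a_s<b_s$ for all $s$, so $\prod_sx_{b_s}^{a_s-a_{s-1}}$ is a Dyck monomial of degree $a_k\le d$.
It determines $\lambda^+$ and $\lambda^-$, and hence $\lambda$.
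\end{proof}

\begin{lem}
\label{lem:top}
If $g$ has degree at most $d$ and vanishes on $\QSV(t)$, then the component $f$ of $g$ in degree $d$ lies in $J_n$.
\end{lem}
\begin{proof}
We use induction on $n$.
If $d=0$ then $g=0$, so let $d\ge1$.
By Lemma~\ref{lem:tools}(2), it is enough to show that $\TT_if\in J_{n-1}$ for each $i<n$.
Consider the equivariant divided difference of~\cite{BGNSTa},
\[
g_i(y)=\frac{g(\iota_i^+(y))-g(\iota_i^-(y))}{y_i-t_i}.
\]
This is a polynomial of degree at most $d-1$, and its component in degree $d-1$ is $\TT_if$.
By Lemma~\ref{lem:insert}, the product $(y_i-t_i)g_i$ vanishes on $\QSV(t^{(i)})$.

If $i\le d$, then $t_i$ is not an entry of $t^{(i)}$, so $g_i$ itself vanishes on $\QSV(t^{(i)})$.
The vector $t^{(i)}$ has type $d-1$, and induction gives $\TT_if\in J_{n-1}$.

If $i>d$, then $t_i=0$, $d<n-1$, and $t^{(i)}$ has type $d$.
Applying the inductive hypothesis to $y_ig_i$ gives $x_i\TT_if\in J_{n-1}$.
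Since $d<n-1$, Lemma~\ref{lem:tools}(1) lets us cancel $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Let $g\in\II(\QSV(t))$ have degree $e\le d$.
Lemma~\ref{lem:top}, applied to $x_n^{d-e}g$, shows that $x_n^{d-e}\hh(g)\in J_n$.
By Lemma~\ref{lem:tools}(1), $\hh(g)\in J_n$.
Therefore
\[
\gr\big(\II(\QSV(t))\big)\subseteq J_n+\mm^{d+1}.
\]
By (V1), Lemma~\ref{lem:count} and Theorem~\ref{thm:ABB}, the codimension of the left side is at most that of the right side.
So the two ideals are equal, and the statement about bases follows from Theorem~\ref{thm:ABB}.
\end{proof}

\section{Minimal generators and syzygies}
\label{sec:syz}

In this section we determine the ranks and degrees in the minimal free resolutions of the ideals of Theorem~\ref{thm:trunc}.
We state the results first and prove them in Sections~\ref{sec:free} and~\ref{sec:stable}.

A nonempty composition is \emph{Lyndon} if it is strictly smaller, in lexicographic order, than each of its nontrivial cyclic rotations.
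The number of Lyndon compositions of size $m$ is
\[
L_m=\frac1m\sum_{e\mid m}\mu(m/e)(2^e-1),
\]
where $\mu$ is the M\"obius function.

\begin{thm}
\label{thm:lyndon}
The polynomials $\hh(P_\alpha)=M_\alpha$, for $\alpha$ Lyndon with $|\alpha|\le n$, form a minimal generating set of $\gr(\II(\QSV_n))=J_n$.
Every generating set of this ideal has at least $L_1+\cdots+L_n$ elements.
\end{thm}

That these polynomials generate $J_n$ is a quick consequence of known results; the content of the theorem is that no smaller set will do.
For $n=1,\ldots,7$ the bound is $1,2,4,7,13,22,40$.

For a graded quotient $B$ of $R_n$, the graded Betti numbers are
\[
\beta_{i,m}(B)=\dim\Tor_i^{R_n}(B,\RR)_m.
\]
Let $k_{i,j}$ be the number of $i$-element sets of Lyndon compositions whose sizes add up to $i+j$.
Equivalently,
\[
\sum_{i,j}k_{i,j}z^iq^j=\prod_{m\ge1}(1+zq^{m-1})^{L_m}.
\]

\begin{thm}
\label{thm:betti}
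Let $0\le d<n$ and $B=R_n/(J_n+\mm^{d+1})$.
Then $\beta_{i,i+j}(B)=k_{i,j}$ for $j<d$, and $\beta_{i,i+j}(B)=0$ for $j>d$, while
\[
\beta_{i,i+d}(B)=\sum_{j=0}^{d}(-1)^{d-j}\binom{n}{i+d-j}\dim A_{n,j}-\sum_{j=0}^{d-1}(-1)^{d-j}k_{i+d-j,\,j}.
\]
\end{thm}

These are also the Betti numbers of the set $\QSV(t)$ of Theorem~\ref{thm:trunc} in projective $n$-space.
Indeed, the homogenizing variable is a nonzerodivisor on its homogeneous coordinate ring, with quotient $B$.
For $\QSV_5$, the numbers $\beta_{i,i+j}$ are as follows.
\[
\begin{array}{c|cccccc}
j\backslash i&0&1&2&3&4&5\\ \hline
0&1&1&\cdot&\cdot&\cdot&\cdot\\
1&\cdot&1&1&\cdot&\cdot&\cdot\\
2&\cdot&2&2&\cdot&\cdot&\cdot\\
3&\cdot&3&5&2&\cdot&\cdot\\
4&\cdot&6&43&79&56&14
\end{array}
\]

\subsection{Freeness in low degree}
\label{sec:free}

Let $\QSym$ be the algebra of quasisymmetric functions in infinitely many variables.
Its Hilbert series is $(1-q)/(1-2q)$.
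In characteristic zero it is a polynomial algebra, freely generated by the $M_\alpha$ with $\alpha$ Lyndon; see~\cite{MR,Hoffman}.
Restriction to $N$ variables makes $R_N$ a $\QSym$-module.

\begin{lem}
\label{lem:free}
If $i+j\le N$, then $\beta_{i,i+j}(A_N)=k_{i,j}$.
\end{lem}
\begin{proof}
Let $H\subseteq R_N$ be the span of the Dyck monomials.
Since $R_N=H\oplus J_N$, induction on the degree shows that the multiplication map $\QSym\otimes H\to R_N$ is surjective.
By Theorem~\ref{thm:ABB}, the Hilbert series of $H$ agrees through degree $N$ with
\[
\frac1{(1-q)^N}-\frac q{(1-q)^{N+1}}=\frac{1-2q}{(1-q)^{N+1}}.
\]
Multiplying by the Hilbert series of $\QSym$ gives that of $R_N$.
So the map is an isomorphism in degrees at most $N$.

Let $C_\bullet$ be the Koszul complex over $\QSym$ on the Lyndon generators.
It is a free resolution of $\RR$, and $C_i$ has $k_{i,j}$ generators of degree $i+j$.
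The complex $C_\bullet\otimes_{\QSym}R_N$ consists of free $R_N$-modules and has zeroth homology $A_N$.
In degrees at most $N$ it is isomorphic to $C_\bullet\otimes_\RR H$, so it has no higher homology there.
It can thus be completed to a free resolution of $A_N$ by adding generators of degree greater than $N$.
Its differentials have entries in $\mm$, so they vanish after tensoring with $\RR$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lyndon}]
The Lyndon $M_\alpha$ generate $J_n$, since they generate $\QSym$ as an algebra.
The ideal $J_n$ contains every form of degree $n$, so those with $|\alpha|\le n$ are enough.
By Lemma~\ref{lem:free}, the space $J_n/\mm J_n$ has dimension $k_{1,m-1}=L_m$ in each degree $1\le m\le n$.
Every generating set of $J_n$ spans this space, which gives both the minimality and the bound.
\end{proof}

\subsection{Adding a variable}
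\label{sec:stable}

Lemma~\ref{lem:free} does not by itself reach all the entries with $j<d$.
We obtain the others by increasing the number of variables.

\begin{lem}
\label{lem:stable}
If $j\le N-2$, then $\beta_{i,i+j}(A_N)=\beta_{i,i+j}(A_{N+1})$ for all $i$.
\end{lem}
\begin{proof}
Consider the two-term complex $A_{N+1}(-1)\to A_{N+1}$ given by multiplication by $x_{N+1}$.
Its cokernel is $A_N$.
By Lemma~\ref{lem:tools}(1) and Theorem~\ref{thm:ABB}, its kernel $U$ is concentrated in degree $N+1$, the shift included.
So $\Tor_p^{R_N}(U,\RR)$ is concentrated in degree $p+N+1$.

Tensoring this complex with the Koszul complex on $x_1,\ldots,x_N$ gives the Koszul complex of $A_{N+1}$ on all $N+1$ variables.
We obtain exact sequences
\begin{multline*}
\Tor_{i-1}^{R_N}(U,\RR)\longrightarrow\Tor_i^{R_{N+1}}(A_{N+1},\RR)\\
\longrightarrow\Tor_i^{R_N}(A_N,\RR)\longrightarrow\Tor_{i-2}^{R_N}(U,\RR).
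\end{multline*}
The outer terms lie in degrees $i+N$ and $i+N-1$.
Hence the middle map is an isomorphism in degree $i+j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
The number $\beta_{i,i+j}(B)$ is the dimension of the homology of the Koszul strand
\[
{\textstyle\bigwedge^{i+1}}\RR^n\otimes B_{j-1}\longrightarrow{\textstyle\bigwedge^{i}}\RR^n\otimes B_j\longrightarrow{\textstyle\bigwedge^{i-1}}\RR^n\otimes B_{j+1}.
\]
It vanishes for $j>d$.
For $j<d$ the strand is the same as that of $A_n$, and $j\le n-2$.
Choose $N\ge\max(n,i+j)$.
Lemmas~\ref{lem:stable} and~\ref{lem:free} give
\[
\beta_{i,i+j}(B)=\beta_{i,i+j}(A_n)=\beta_{i,i+j}(A_N)=k_{i,j}.
\]
The formula for $j=d$ follows by taking the Euler characteristic of the Koszul complex of $B$ in degree $i+d$.
\end{proof}

\section{Finite Coxeter groups}
\label{sec:cox}

In this section we construct the analogues of the polynomials $P_{(a,b)}$ for an arbitrary finite Coxeter group.
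The main result is proved in Section~\ref{sec:rank}, and Section~\ref{sec:B2} discusses the top-degree ideal.

Let $W$ be a finite reflection group on a Euclidean space $V$ of dimension $r$, with no nonzero fixed vector.
Let $f_1,\ldots,f_r$ be basic invariants, of degrees $2=d_1\le\cdots\le d_r$, and let $v_a=\nabla f_a$.
Each $v_a$ is a $W$-equivariant polynomial map $V\to V$.
Call $t\in V$ \emph{regular} if it lies on no reflecting hyperplane.
In that case $v_1(t),\ldots,v_r(t)$ is a basis of $V$, and the polynomials $f_a-f_a(t)$ generate $\II(Wt)$.
These are consequences of the factorization of the Jacobian and of Chevalley's theorem~\cite[Chapter~3]{Humphreys}.

Fix a Coxeter element $c$.
It does not have $1$ as an eigenvalue.
The reflection length of $w\in W$ is $\ell_T(w)=\rank(1-w)$~\cite{Carter}.
Define the genus $\gamma(w)$ and the sets $X_g(t)$ by
\[
2\gamma(w)=\ell_T(w)+\ell_T(w^{-1}c)-r,
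\qquad
X_g(t)=\{w^{-1}t\mid\gamma(w)\le g\}.
\]
For $W=S_n$ and $c=(n\cdots21)$, the elements of genus zero form $\QSV_n$~\cite{Biane}, and $X_0(t)=\QSV(t)$.

Put $K=(1-c^{-1})^{-1}$ and $D_a(x)=v_a(x)-v_a(t)$, and define
\[
P_{ab}(x)=-\big\langle D_a(x),\;KD_b(x)+v_b(t)\big\rangle .
\]
Let $\Pi$ be the skew-symmetric $r\times r$ matrix with entries $P_{ab}$ for $a<b$.

\begin{thm}
\label{thm:cox}
Let $t$ be regular and let $g\ge0$ be an integer.
\begin{enumerate}
\item The ideal $\II(X_g(t))$ is generated by the $f_a-f_a(t)$ together with the Pfaffians of the principal submatrices of $\Pi$ of size $2g+2$.
\item Suppose that $W$ is irreducible and $2g+2\le r$.
For all $t$ outside a hypersurface in $V$, the Pfaffian on the indices $1,\ldots,2g+2$ is the only one needed.
\end{enumerate}
\end{thm}

\begin{cor}
If $W$ is irreducible of rank at least two and $t$ is generic, then
\[
\II(X_0(t))=\big\langle f_1-f_1(t),\ldots,f_r-f_r(t),\,P_{12}\big\rangle,
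\]
and $P_{12}$ has degree at most $d_2$.
\end{cor}

To compare with Section~\ref{sec:P}, let $W=S_n$ act on the hyperplane $\sum x_i=0$, and take $f_a=\frac1{a+1}\sum x_i^{a+1}$ and $c=(n\cdots21)$.
On the orbit of $t$ we have $D_a(x)=(x_i^a-t_i^a)_i$.
Up to a constant vector, $Ky$ is the vector of partial sums of $y$.
Substituting, we find that $P_{ab}$ agrees on the orbit with the polynomial $P_{(a,b)}$ of~\eqref{eq:Pab}.

\subsection{Proof of Theorem~\ref{thm:cox}}
\label{sec:rank}

The matrix $\Pi$ measures how far a certain operator is from being a projection.
The genus zero case of this idea is essentially the description of the absolute order given by Brady and Watt~\cite{BW}.

\begin{lem}
\label{lem:rank}
For each $w\in W$ there is a skew-symmetric form $\Omega_w$ on $V$, of rank $2\gamma(w)$ and independent of $t$, such that
\[
P_{ab}(w^{-1}t)=\Omega_w\big(v_a(t),v_b(t)\big)\qquad\text{for all $a$ and $b$}.
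\]
\end{lem}
\begin{proof}
Let $u=w^{-1}$ and $E=K(1-u)$.
By equivariance, $D_a(ut)=(u-1)v_a(t)$.
So the identity holds with
\[
\Omega_w(y,y')=\big\langle(1-u)y,\;(1-E)y'\big\rangle .
\]

Since $c$ is orthogonal, $K+K^{\mathsf T}=(1-c^{-1})^{-1}+(1-c)^{-1}=1$.
Writing $z=(1-u)y$, we get
\[
\Omega_w(y,y)=\langle z,y\rangle-\langle z,Kz\rangle=\langle z,y\rangle-\tfrac12\langle z,z\rangle=\tfrac12\big(|y|^2-|uy|^2\big)=0.
\]
Thus $\Omega_w$ is skew-symmetric.

The operator that represents $\Omega_w$ is
\[
(1-u^{-1})(1-E)=-u^{-1}K^{-1}E(1-E).
\]
For any operator $E$, the kernel of $E(1-E)$ is $\ker E\oplus\ker(1-E)$.
Hence $\Omega_w$ has rank $\rank E+\rank(1-E)-r$.
Here $\rank E=\ell_T(w)$, and $1-E=K(u-c^{-1})$ has rank $\ell_T(w^{-1}c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cox}]
The vectors $v_a(t)$ form a basis of $V$.
By Lemma~\ref{lem:rank}, the matrix $\Pi$ therefore has rank $2\gamma(w)$ at the point $w^{-1}t$.
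A skew-symmetric matrix has rank at most $2g$ exactly when its principal Pfaffians of size $2g+2$ vanish.
So these Pfaffians cut $X_g(t)$ out of $Wt$, and (V2) gives (1).

For (2), put $m=2g+2$ and let $\gamma(w)>g$.
Up to a nonzero constant, the value of the first Pfaffian at $w^{-1}t$ is
\[
p_w(t)=\Omega_w^{\wedge(g+1)}\big(v_1(t)\wedge\cdots\wedge v_m(t)\big).
\]
As $t$ varies, the vectors $v_1(t)\wedge\cdots\wedge v_m(t)$ span a nonzero $W$-stable subspace of $\bigwedge^mV$.
By a theorem of Steinberg, $\bigwedge^mV$ is an irreducible $W$-module when $W$ is irreducible~\cite[Theorem~5.1.4]{GeckPfeiffer}.
So these vectors span all of $\bigwedge^mV$.
Since $\Omega_w$ has rank at least $m$, the form $\Omega_w^{\wedge(g+1)}$ is nonzero, and hence $p_w$ is a nonzero polynomial in $t$.

If $t$ is regular and none of the finitely many $p_w$ vanishes at $t$, then the zeros of the first Pfaffian in $Wt$ are exactly $X_g(t)$.
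Another application of (V2) finishes the proof.
\end{proof}

\subsection{The top-degree ideal}
\label{sec:B2}

In type $A$, the ideal $\gr(\II(X_0(t)))$ is the same for every regular $t$.
The most direct generalization of statement (ii) would assert this for every $W$.
It is false.

\begin{prop}
\label{prop:B2}
In type $B_2$, the ideal $\gr(\II(X_0(t)))$ takes infinitely many values as $t$ ranges over the regular vectors.
\end{prop}
\begin{proof}
Identify $V$ with $\CC$ so that $c^{-1}$ is multiplication by $i$ and the reflections are the maps $z\mapsto i^k\bar z$.
Extend scalars to $\CC$ and use $z,\bar z$ as variables.
The set $X_0(t)$ consists of the six points $t$, $it$ and $i^k\bar t$, which lie on the circle $z\bar z=t\bar t$.
Their product is $-it^2\bar t^{\,4}$.

On this circle, the polynomials of degree at most three restrict to the functions $z^{-3}p(z)$ with $\deg p\le6$.
Such a function vanishes on $X_0(t)$ exactly when $p$ is a scalar multiple of $\prod_{\zeta\in X_0(t)}(z-\zeta)$.
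Now read off the leading and constant coefficients, using $z^{-3}=\bar z^3/(t\bar t)^3$.
Modulo $z\bar z$, the cubic forms in $\gr(\II(X_0(t)))$ are the multiples of
\[
z^3-i\,(\bar t/t)\,\bar z^3 .
\]
This line varies with the direction of $t$.
\end{proof}

\begin{rem}
In type $A$, Theorem~\ref{thm:cubic} shows that one equation suffices throughout an entire Weyl chamber, and that it has a constant sign on the orbit.
For general $W$, Theorem~\ref{thm:cox}(2) gives only a generic statement.
We do not know a uniform analogue of the inequality.
\end{rem}

\end{document}
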